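\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\numberwithin{equation}{section}

\title{Good Locally Testable Codes with Two or Three Queries\\ via Partial Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
First and Lazarovici proved that good $q$-query locally testable codes (LTCs) exist on every alphabet and for every $q\geq 2$, except when $q=2$ and the alphabet is binary. They also proved the linear analogue, in which the exception is $q=2$ with a $1$-dimensional alphabet. Their proof concatenates the good $2$-query LTCs of First and Kaufman with generalized long codes and Hadamard codes. We give a short proof of both statements. It starts from the good LTCs of Panteleev and Kalachev, whose query size is a large constant, and replaces each parity check with a small gadget built on its partial sums. A single counting argument shows that the result is again a good LTC. No $2$-query LTC, concatenation or inner code is needed.
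\end{abstract}

\section{Introduction}

In what follows, $\F$ denotes a finite field and $\Sigma$ an alphabet. The terminology from coding theory is collected in Section~\ref{sec:prelim}.

A family of codes $C\subseteq\Sigma^n$ is a \emph{$q$-query locally testable code} (LTC) if membership in $C$ can be tested by looking at $q$ randomly chosen letters of a word. Codewords must always pass, and every other word must fail with probability at least proportional to its distance from $C$. These are the strong LTCs of Goldreich and Sudan \cite{GS06}. When $\Sigma$ is an $\F$-vector space and both the code and the tests are linear, one speaks of an \emph{$\F$-LTC}. The family is \emph{good} if its rate and relative distance stay above a positive constant.

Ben-Sasson, Goldreich and Sudan \cite{BGS03} ruled out good $2$-query LTCs that are binary, or linear with alphabet $\F$. Good LTCs with a large constant query size were found much later, by Dinur--Evra--Livne--Lubotzky--Mozes \cite{DELLM22} and by Panteleev--Kalachev \cite{PK22}. First and Kaufman \cite{FK24} then reached two queries over a large alphabet, and First and Lazarovici \cite{FL25} settled all the remaining cases.

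\subsection*{Main Results}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{FL25}.

\begin{thm}[{\cite[Thm.~1.1]{FL25}}]\label{TH:main}
Fix an alphabet $\Sigma$ and an integer $q\geq 2$.
\begin{enumerate}[label=(\roman*)]
\item Good $q$-query LTCs over $\Sigma$ exist precisely when $q\geq 3$ or $|\Sigma|\geq 3$.
\item If $\Sigma$ is an $\F$-vector space, then good $q$-query $\F$-LTCs over $\Sigma$ exist precisely when $q\geq 3$ or $\dim\Sigma\geq 2$.
\end{enumerate}
\end{thm}

The only result we use without proof is the existence of good LTCs with a sparse parity-check matrix \cite{PK22}, stated below as Theorem~\ref{TH:PK}. Some input of this kind is unavoidable, since Theorem~\ref{TH:main} implies that good LTCs exist. Ours gives no control over the size of the constant $q$, whereas the input \cite{FK24} used in \cite{FL25} already has $q=2$. The existence part of Theorem~\ref{TH:main} is deduced from it by Lemma~\ref{LM:gadgets} and Theorem~\ref{TH:replace}. The non-existence part is due to \cite{BGS03}; we include a short proof for completeness.

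\begin{remark}
Theorems~1.2 and~1.3 of \cite{FL25} follow as well, because their conclusions are cases of Theorem~\ref{TH:main}. The quantitative alphabet reductions \cite[Thms.~7.1--7.3]{FL25}, which apply to arbitrary testers, are separate results. We neither use nor reprove them.
\end{remark}

\subsection*{Proof Idea}

Take a good LTC whose tester checks a random row of a sparse matrix. For each row, append to the codewords the partial sums of that row's equation. The equation then becomes a chain of three-term equations $s_t=s_{t-1}+h_tx_t$, and this gives three queries.

To get two queries, we append a few more letters for each three-term equation. In the linear case, one letter of $\F^2$ stores the pair $(s_{t-1},x_t)$, and it can be compared with each of the three terms separately. In the non-linear case, we work over $\F_2$, where the equation forbids four triples of bits. For each forbidden triple, we store the \emph{first position} in which the actual triple differs from it. This takes a single ternary letter, which can again be compared with each of the three terms separately.

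In all cases, the letters appended for a row are bounded in number and are determined by the original letters in that row. This is all the analysis needs. If a word violates the new constraints of $b$ rows, then its original part can be corrected by $O(b)$ changes. Since the matrix is sparse, only $O(b)$ appended letters must then be recomputed.

\subsection*{Relation to Other Works on Query and Alphabet Reduction}

The individual devices above are not new. Splitting an equation by partial sums is folklore, and we claim no novelty for the three-query case. Ben-Sasson and Viderman \cite[Thm.~A.1]{BV12} reduced good weak linear LTCs to three queries, Wills, Lin and Hsieh \cite{WLH23} analyzed soundness under weight reduction of quantum codes, and LTCs with three-letter tests and bounded degree appear in \cite{WY26}. Selecting a satisfied literal in each clause goes back to Karp's reductions \cite{Kar72}. Gadgets whose auxiliary variables are uniquely determined are known in constraint satisfaction as \emph{upp-definitions} \cite{LN19}.

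The closest work is \cite{FL25} itself. Packing two scalars into one letter is used in the proof of its Theorem~5.5, and the ternary functions of its Lemma~5.8 are, up to relabeling, first-difference pointers. There, these devices serve to show that certain inner codes are cut out by $2$-letter constraints. One must then still prove a concatenation theorem for testers, and modify the outer tester so that it is compatible with the inner code. Our observation is that the same devices can be applied directly to the parity checks of \cite{PK22}. This removes the inner codes, the concatenation theorem, the notions of compatible and separable testers, and the dependence on \cite{FK24}.

Appending letters to the constraints of a code is also the method of \cite{Din07,Mei09,Vid13}. First and Lazarovici note that this method is likely to give good binary $3$-query LTCs, but that its local decoding step prevents it from reaching two queries. Our tester does no local decoding. A gadget has bounded size, so one violated constraint is already a constant fraction of its constraints.

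\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation and states the theorem of Panteleev and Kalachev. The gadgets are constructed in Section~\ref{sec:gadgets} and substituted into a code in Section~\ref{sec:replace}. Section~\ref{sec:exceptions} treats the two exceptional cases, and Section~\ref{sec:proof} concludes the proof of Theorem~\ref{TH:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Error Correcting Codes}

Alphabets are finite and have at least two letters, and $[n]=\{1,\dots,n\}$. For $u,v\in\Sigma^n$, we let $d(u,v)$ be the number of positions in which $u$ and $v$ differ. For $x\in\F^n$, we put $|x|=d(x,0)$.

A \emph{code} is a nonempty set $C\subseteq\Sigma^n$. It has \emph{rate} $r$ if $|C|\geq|\Sigma|^{rn}$, and \emph{relative distance} $\delta$ if $d(u,v)\geq\delta n$ for all distinct $u,v\in C$. A family of codes with $n\to\infty$ is \emph{good} if the same $r,\delta>0$ serve for all of its members.

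\subsection{Testers}

A \emph{$q$-letter constraint} consists of at most $q$ positions together with a set of allowed values for the tuple of letters in these positions. A \emph{$q$-tester} for $C\subseteq\Sigma^n$ is a probability distribution on $q$-letter constraints that hold for all codewords. It draws one constraint and rejects the given word if that constraint is violated. The tester has \emph{soundness} $\mu$ if it rejects every $w\in\Sigma^n$ with probability at least $\mu\, d(w,C)/n$. A \emph{$q$-query LTC} is a family of codes having $q$-testers with a common soundness $\mu>0$.

Suppose that $\Sigma$ is an $\F$-vector space. A constraint is \emph{linear} if its set of allowed values is a subspace. A $q$-query LTC is a \emph{$q$-query $\F$-LTC} if its codes are subspaces and its testers use only linear constraints.

\subsection{Good LTCs with Sparse Parity Checks}

\begin{thm}[Panteleev--Kalachev {\cite[Thm.~1]{PK22}}]\label{TH:PK}
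For every finite field $\F$, there are $\omega\in\N$ and $r,\delta,\mu>0$ such that, for infinitely many $n$, there is a matrix $H\in\F^{m\times n}$ with the following properties. Each row and each column of $H$ has at most $\omega$ nonzero entries, the code $C=\ker H$ has rate $r$ and relative distance $\delta$, and
\begin{equation}\label{EQ:PK}
\frac{|Hx|}{m}\geq\mu\,\frac{d(x,C)}{n}\qquad\text{for all }x\in\F^n.
\end{equation}
\end{thm}

The bound on the rows and columns is the LDPC property in \cite{PK22}, where $H$ is a boundary map of a lifted product complex. In characteristic $2$, see also \cite[Thm.~4]{KP25}, which is derived from \cite{DELLM22}.

\section{Gadgets for a Parity Check}\label{sec:gadgets}

In this section, we express one linear equation by constraints on two or three letters. Here and in the next section, $\F$ is identified with a subset of $\Sigma$.

\begin{dfn}\label{DF:gadget}
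Let $h\in\F^k$. A \emph{$(q,\ell)$-gadget} for the equation $h_1x_1+\dots+h_kx_k=0$ is a list of at most $\ell$ constraints, each on at most $q$ letters, in the variables $x_1,\dots,x_k$ and at most $\ell$ auxiliary variables. All variables take values in $\Sigma$. We require that $x\in\Sigma^k$ extends to exactly one solution of the list if $x$ lies in $\F^k$ and satisfies the equation, and to no solution otherwise. The gadget is \emph{linear} if all of its constraints are.
\end{dfn}

\begin{lem}\label{LM:gadgets}
Let $k\geq1$ and $h\in\F^k$. The equation $h_1x_1+\dots+h_kx_k=0$ has:
\begin{enumerate}[label=(\alph*)]
\item a $(3,14k)$-gadget, which is linear if $\Sigma$ is an $\F$-vector space with $\F$ as a subspace;
\item a linear $(2,14k)$-gadget, if $\Sigma$ is an $\F$-vector space with $\F$ as a subspace and $\dim\Sigma\geq2$;
\item a $(2,14k)$-gadget, if $\F=\F_2=\{0,1\}$ and $\{0,1,2\}\subseteq\Sigma$.
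\end{enumerate}
\end{lem}

\begin{proof}
Each variable will have a prescribed range in $\Sigma$, the range of $x_t$ being $\F$. Every constraint below also requires the variables it reads to lie in their ranges. In the linear cases these ranges are subspaces, so this does not affect linearity.

(a) Take auxiliary variables $s_0,\dots,s_k$ with range $\F$, and impose $s_0=0$, $s_k=0$ and
\begin{equation}\label{EQ:step}
s_t=s_{t-1}+h_tx_t\qquad(t\in[k]).
\end{equation}
The constraints $s_0=0$ and \eqref{EQ:step} force $s_t=h_1x_1+\dots+h_tx_t$, and then $s_k=0$ is the given equation.

(b) Identify $\F^2$ with a plane in $\Sigma$. In the gadget of (a), replace each equation \eqref{EQ:step} with a new variable $y=(y',y'')$ with range $\F^2$ and the three linear $2$-letter constraints
\[
y'=s_{t-1},\qquad y''=x_t,\qquad y'+h_ty''=s_t.
\]
The first two determine $y$, and the third is then \eqref{EQ:step}.

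(c) Again we replace each equation \eqref{EQ:step} in the gadget of (a). Write $(v_0,v_1,v_2)=(s_{t-1},x_t,s_t)$. The equation says that $v\neq p$ for each of four triples $p=(p_0,p_1,p_2)\in\{0,1\}^3$. For each such $p$, take a new variable $z$ with range $\{0,1,2\}$, and for $i=0,1,2$ impose the following constraint on the two letters $z$ and $v_i$:
\[
\text{if $i<z$ then $v_i=p_i$},\qquad\text{and}\qquad\text{if $i=z$ then $v_i\neq p_i$}.
\]
Together, these three constraints say that $z$ is the first index at which $v$ and $p$ differ. Such an index exists if and only if $v\neq p$, and it is then unique.

The largest of the three gadgets is the last one. It has $5k+1\leq 14k$ auxiliary variables and $12k+2\leq14k$ constraints.
\end{proof}

\section{Replacing Parity Checks with Gadgets}\label{sec:replace}

We now show that local testability survives when every row of a sparse matrix is replaced with a gadget. We view a row as an equation in the variables of its \emph{support}, that is, the positions of its nonzero entries.

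\begin{thm}\label{TH:replace}
Let $H\in\F^{m\times n}$ have between $1$ and $\omega$ nonzero entries in each row and each column, and let $C=\ker H$. Suppose that $d(x,C)\leq\kappa|Hx|$ for all $x\in\F^n$, and that every row of $H$ has a $(q,\ell)$-gadget. Then there is a code $C'\subseteq\Sigma^N$, with $n\leq N\leq(1+\ell\omega)n$, such that:
\begin{enumerate}[label=(\roman*)]
\item restriction to the first $n$ letters is a bijection from $C'$ to $C$;
\item $C'$ has a $q$-tester with soundness $1/(K\ell\omega)$, where $K=\ell+(1+\ell\omega)(\omega+\kappa)$.
\end{enumerate}
If the gadgets are linear, then $C'$ is a subspace and the tester uses only linear constraints.
\end{thm}

\begin{proof}
A word of $\Sigma^N$ consists of letters $x_1,\dots,x_n$, followed by a separate block of auxiliary letters for the gadget of each row. Let $C'$ be the set of words satisfying all the gadgets. The tester chooses a row uniformly at random, and then checks a uniformly random constraint of its gadget. The assertion about linearity is clear.

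Counting the nonzero entries of $H$ gives $m\leq\omega n$, so $N\leq n+\ell m\leq(1+\ell\omega)n$. Every position in $[n]$ lies in the support of some row, so (i) follows from Definition~\ref{DF:gadget}.

To prove (ii), let $w\in\Sigma^N$ and let $x\in\Sigma^n$ be its first $n$ letters. Call a row \emph{bad} if $w$ violates some constraint of its gadget, and let $b$ be the number of bad rows. We claim that $d(w,C')\leq Kb$.

First we correct $x$. Let $x'\in\F^n$ be obtained from $x$ by changing the letters outside $\F$ to $0$. Each such letter lies in the support of some row, and that row is bad, so $d(x,x')\leq\omega b$. A row that is not bad is satisfied by $x$, and $x'$ agrees with $x$ on its support, so $|Hx'|\leq b$. Hence there is $c\in C$ with $d(x',c)\leq\kappa b$, and the set $S=\{i\in[n]:x_i\neq c_i\}$ satisfies
\[
|S|\leq(\omega+\kappa)b.
\]

Next we compare $w$ with the word $c'\in C'$ extending $c$. Consider a row that is not bad and whose support is disjoint from $S$. Both $w$ and $c'$ satisfy its gadget, and they agree on its support. By the uniqueness in Definition~\ref{DF:gadget}, they also agree on its auxiliary block. There are at most $b+\omega|S|$ other rows, so
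\[
d(w,c')\leq|S|+\ell\,(b+\omega|S|)\leq Kb,
\]
as claimed.

Since $m\leq\omega N$, the tester rejects $w$ with probability at least
\[
\frac{b}{\ell m}\geq\frac{1}{K\ell\omega}\cdot\frac{d(w,C')}{N}.\qedhere
\]
\end{proof}

\section{The Two Exceptional Cases}\label{sec:exceptions}

The following is a form of the theorem of Ben-Sasson, Goldreich and Sudan \cite{BGS03}, who also treat weak testers. For strong testers, both exceptional cases follow from one argument. It uses closure under the \emph{dual discriminator} operation, a standard tool in constraint satisfaction \cite{JCG97}.

\begin{prp}\label{PR:exceptions}
Let $C\subseteq\Sigma^n$ have relative distance $\delta>0$ and a $2$-tester with positive soundness. Suppose that $|\Sigma|=2$, or that $\Sigma=\F$ and $C$ is a subspace. Then $|C|\leq|\Sigma|^{1/\delta}$.
\end{prp}

\begin{proof}
Given $u,v,w\in C$, define a word $z$ by $z_j=v_j$ if $w_j=v_j$, and $z_j=u_j$ otherwise. We claim that $z\in C$. It is enough to show that in any two positions $i,j$, the word $z$ matches some codeword, for then it is never rejected. If $w$ and $v$ agree in both positions or in neither, then $z$ matches $v$ or $u$. Otherwise, say $w_i=v_i$ and $w_j\neq v_j$, so that $(z_i,z_j)=(v_i,u_j)$. Then $z$ matches $v$ or $w$ in the binary case, and it matches $v+\lambda(w-v)$ for a suitable $\lambda\in\F$ in the linear case. This proves the claim.

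Call two positions \emph{equivalent} if, on $C$, the letter in each determines the letter in the other. Let $i$ be a position in which $C$ is not constant. Among all $u,v\in C$ with $u_i\neq v_i$, choose a pair for which $D=\{j:u_j\neq v_j\}$ is smallest. For any $w\in C$, the codeword $z$ above differs from $u$ exactly on $\{j\in D:w_j=v_j\}$, and from $v$ exactly on the rest of $D$. By minimality, whichever of these two sets contains $i$ is all of $D$. Thus
\[
w_j=v_j\iff w_i=v_i\qquad\text{for all $w\in C$ and $j\in D$}.
\]
It follows that every $j\in D$ is equivalent to $i$. This is immediate in the binary case, and in the linear case one takes $w=v+c-c'$ with $c,c'\in C$.

Since $|D|\geq\delta n$, the non-constant positions form at most $1/\delta$ equivalence classes. A codeword is determined by one letter from each of them.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

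It remains to combine the preceding sections.

\begin{proof}[Proof of Theorem~\ref{TH:main}]
If $q=2$ and $|\Sigma|=2$ in (i), or $q=2$ and $\dim\Sigma=1$ in (ii), then Proposition~\ref{PR:exceptions} bounds the rate by $1/(\delta n)$, so no family is good. Assume from now on that we are not in these cases.

For (i), take $\F=\F_2$ and name the letters of $\Sigma$ by $0,1,\dots,|\Sigma|-1$. Use the gadgets of Lemma~\ref{LM:gadgets}(a) if $q\geq3$, and those of Lemma~\ref{LM:gadgets}(c) if $q=2$. For (ii), identify $\F$ with a line in $\Sigma$. Use the linear gadgets of Lemma~\ref{LM:gadgets}(a) if $q\geq3$, and those of Lemma~\ref{LM:gadgets}(b) if $q=2$.

Let $H$ be a matrix from Theorem~\ref{TH:PK} with $n>1/\delta$. Delete its zero rows, which preserves \eqref{EQ:PK}. No column is zero, because $C$ has no word of weight $1$. Hence $n\leq\omega m$, and \eqref{EQ:PK} gives $d(x,C)\leq(\omega/\mu)|Hx|$ for all $x\in\F^n$.

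Theorem~\ref{TH:replace} therefore applies with $\kappa=\omega/\mu$ and $\ell=14\omega$. It yields a code $C'\subseteq\Sigma^N$, with $N\geq n$, and a $q$-tester for it whose soundness is a positive constant independent of $n$. In case (ii), both are linear. By Theorem~\ref{TH:replace}(i), we have $|C'|=|C|$, and distinct words of $C'$ differ in at least $\delta n$ positions. Thus $C'$ has
\[
\text{rate}\quad\frac{r\log_{|\Sigma|}|\F|}{1+14\omega^2}\qquad\text{and relative distance}\quad\frac{\delta}{1+14\omega^2}.
\]
Letting $n\to\infty$ gives the required good family.
\end{proof}

\end{document}
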